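\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\veca}{\mathbf{a}}
\newcommand{\vecf}{\mathbf{f}}
\newcommand{\vecs}{\mathbf{s}}
\newcommand{\vecx}{\mathbf{x}}
\newcommand{\vecy}{\mathbf{y}}
\newcommand{\deb}{\mathrm{de}}
\newcommand{\cre}{\mathrm{cr}}
\newcommand{\classP}{\textsf{P}}
\newcommand{\classNP}{\textsf{NP}}
\newcommand{\knapsack}{\textsc{Knapsack}}
\newcommand{\subsetSum}{\textsc{Subset Sum}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{\sffamily #1.}\ }

\title{Exact Claims Trades:\\ An FPTAS and a Dichotomy for Payment Rules}
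\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a claims trade, a distressed bank $v$ in a financial network sells some of its claims to a bank $w$, which must not be worse off afterwards. It is \classNP-hard to choose the claims that maximize the assets of $v$. Hoefer, Ventre and Wilhelmi gave a bicriteria FPTAS, which misses the optimal assets by an additive $\delta$ and may require $w$ to pay $1+\varepsilon$ times the face value of the claims. We determine what can be achieved by \emph{exact} trades, in which the price never exceeds the face value.

For proportional payments, i.e., in the model of Eisenberg and Noe, we give an FPTAS that relaxes no constraint. It approximates the best possible improvement of every bank simultaneously. For general monotone payments with an efficient clearing oracle, we remove the error $\delta$ from the bicriteria guarantee. We also find an exact trade that moves a near-maximal net amount of money to $v$.

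Our main result is that the FPTAS characterizes the proportional rule. For \emph{every} other monotone, scale-invariant and efficiently computable payment rule, it is \classNP-hard to approximate the improvement of $v$ within a factor $2^{cn}$. Here $n$ is the number of banks, and $c>0$ depends only on the rule. For a fixed piecewise-linear payment function with positive slopes, this bound is optimal up to the value of $c$.
\end{abstract}

\section{Introduction}

When a bank cannot meet its obligations, its creditors lose income and may default in turn. A claims trade is a way to contain such a cascade without public money. The distressed bank $v$ sells claims on its own debtors to a buyer $w$ and receives cash. The cash raises the payments of $v$, and in a successful trade these payments travel through the network until they have reimbursed $w$ in full.

Hoefer, Ventre and Wilhelmi~\cite{HVW} formalized this operation in the network model of Eisenberg and Noe~\cite{EN}. They proved that selecting the best set of claims is weakly \classNP-hard. Their main theorem \cite[Section~4.2]{HVW} is a bicriteria FPTAS for monotone payment functions with an efficient clearing oracle. If the best trade gives $v$ assets of $A^*$, their algorithm reaches $A^*-\delta$ in time polynomial in the input size, $1/\varepsilon$ and $\log(1/\delta)$, at a price of up to $1+\varepsilon$ times the face value of the traded claims.

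A price above face value is not permitted in the model, so the output of this algorithm need not be a feasible trade. One would like to have an FPTAS in the usual sense, which returns a feasible trade and loses only in the objective. We show that such a scheme exists for proportional payments. We then show that, unless $\classP=\classNP$, it exists for no other monotone, scale-invariant rule.

\myparagraph{Related Work}
Clearing with general monotone payments is studied in~\cite{BHS,CH18}. Besting, Hoefer and Huth~\cite{BHH} compute maximal and minimal clearing states in polynomial time for all monotone piecewise-linear payments. They also optimize the trade of a single claim under minimal clearing. Claims trades are closely related to debt swaps~\cite{PW,FHW}, from which their basic properties are derived in~\cite{HVW}.

The work closest to ours is~\cite{HVW}. We use three of its ideas: the split network, the return network, and the \knapsack\ formulation for a fixed asset level. For edge-ranking payments, that paper already obtains $\delta=0$. Hoefer, Huth and Wilhelmi~\cite{HHW} allow claims to be traded \emph{fractionally}, which makes the problem solvable in polynomial time for proportional payments. They use the fact that payments depend linearly on the assets of $v$ as long as the set of defaulting banks is fixed, and so does our FPTAS. We are not aware of an earlier approximation guarantee, or an inapproximability factor, for exact trades of indivisible incoming claims when the price can be chosen.

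Rules for dividing an estate among creditors are a classic subject in economics~\cite{Thomson}. Cs\'oka and Herings~\cite{CH21} characterize the proportional rule in financial networks by axioms, whereas our characterization is computational. Our lower bound sharpens a weak non-linearity by composing it with itself. In this respect it resembles the amplification argument of Valiant~\cite{Valiant}.

\myparagraph{Contribution}
In Section~\ref{sec:monotone} we treat general monotone payments with a clearing oracle. We compute one set of claims together with two prices (Theorem~\ref{thm:general}). The first price is at most $1+\varepsilon$ times the face value and gives $v$ assets of at least $A^*$, with no additive error. The second price is at most the face value. It yields an FPTAS for the \emph{net transfer}, the amount by which the price exceeds the payments collected on the traded claims.

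In Section~\ref{sec:prop} we relate the net transfer to the assets. For proportional payments this gives an FPTAS for the improvement of $v$, and of all other banks at once (Theorem~\ref{thm:prop}). For other payment functions we bound the approximation ratio in terms of how much their slopes vary (Theorem~\ref{thm:distortion}).

Section~\ref{sec:hard} contains the main technical result. Fix an arbitrary non-proportional payment function that can be evaluated efficiently. It may be arbitrarily close to proportional, and it need not be smooth or piecewise linear. Scaled copies of this one function make the problem \classNP-hard to approximate within $2^{cn}$ (Theorem~\ref{thm:hard}). This yields the dichotomy for scale-invariant rules, i.e., rules that do not depend on the currency unit (Corollary~\ref{cor:dichotomy}). As in~\cite{HVW}, there are no default costs. The proofs of two preliminary lemmas are in Appendix~\ref{app:proofs}.

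\section{Model and Preliminaries}\label{sec:pre}

We use the model of~\cite{HVW}. A financial network $\calF$ is a directed multigraph without loops on a set $V$ of $n$ banks. An edge $e$ is a claim with debtor $\deb(e)$, creditor $\cre(e)$ and liability $\ell_e\in\N_{>0}$. Bank $u$ has outgoing edges $E^+(u)$, incoming edges $E^-(u)$, external assets $a^x_u\in\N$ and total liabilities $L_u=\sum_{e\in E^+(u)}\ell_e$. Post-trade and auxiliary networks may have rational data. For a set $C$ of edges we write $\ell_C=\sum_{e\in C}\ell_e$, and likewise for payments.

The \emph{payment function} $\vecf_u=(f_e)_{e\in E^+(u)}$ of $u$ consists of non-decreasing maps $f_e:\R_{\ge0}\to[0,\ell_e]$ with $\sum_{e\in E^+(u)}f_e(b)=\min\{b,L_u\}$. Thus all payment functions in this paper are monotone, and every $f_e$ is $1$-Lipschitz.

\myparagraph{Clearing States}
For $\vecx\in\R_{\ge0}^V$ let $\Gamma_u(\vecx)=a^x_u+\sum_{e\in E^-(u)}f_e(x_{\deb(e)})$. The map $\Gamma$ is monotone and bounded. By Tarski's theorem~\cite{Tarski} it has a greatest fixed point $\veca$, and
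\begin{equation}\label{eq:tarski}
  \vecx\le\Gamma(\vecx)\quad\Longrightarrow\quad\vecx\le\veca .
\end{equation}
We call $a_u$ the \emph{assets} of $u$. The payments $p_e=f_e(a_{\deb(e)})$ form the \emph{clearing state}. The \emph{equity} of $u$ at $\vecx$ is $(x_u-L_u)^+=x_u-\min\{x_u,L_u\}$. Summing over all banks gives, for every $\vecx$,
\begin{equation}\label{eq:equity}
  \sum_{u\in V}(x_u-L_u)^+=\sum_{u\in V}a^x_u+\sum_{u\in V}\bigl(x_u-\Gamma_u(\vecx)\bigr).
\end{equation}

\myparagraph{Payment Functions}
A payment function is \emph{proportional} if $f_e(b)=\ell_e\min\{b/L_u,1\}$ for all $e$. It is \emph{edge-ranking} if it fills the edges one at a time in a fixed order. A \emph{scaled copy} of $\vecf_u$ has liabilities $\sigma\ell_e$ and payments $b\mapsto\sigma f_e(b/\sigma)$, for some rational $\sigma>0$.

An \emph{efficient clearing oracle} outputs the exact, rational clearing state in polynomial time. We apply it to networks whose banks use the payment functions of $\calF$, except that in Lemma~\ref{lem:return} there is one additional edge-ranking bank. Such an oracle exists for all explicitly given piecewise-linear payment functions~\cite{BHH} (parallel edges can be subdivided). This includes proportional payments.

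\myparagraph{Claims Trades}
Fix a creditor $v$ and a buyer $w\neq v$. A \emph{trade} $(C,\rho)$ consists of a set $C\subseteq E^-(v)\setminus E^+(w)$ and a \emph{return} $\rho\in[0,a^x_w]$. It makes $w$ the creditor of the edges in $C$ and moves external assets of $\rho$ from $w$ to $v$. Primes, as in $\Gamma'$, $\veca'$ and $p'_e$, refer to the network after the trade.

\begin{definition}
A trade is \emph{exact} if $\rho\le\ell_C$, and \emph{$\varepsilon$-approximate} if $\rho\le(1+\varepsilon)\ell_C$. It is \emph{creditor-positive} if $a'_v>a_v$ and $a'_w\ge a_w$. Its \emph{improvement} is $a'_v-a_v$, and its \emph{net transfer} is $\rho-p'_C$.
\end{definition}

In the terminology of~\cite{HVW}, these are multi-trades of incoming edges with haircut rates at most $1$ and at most $1+\varepsilon$, respectively. Let $A^*$ be the maximal value of $a'_v$ and $\tau^*$ the maximal net transfer, both over all exact creditor-positive trades. We will see that the maxima are attained. If there is no such trade, we set $A^*=a_v$ and $\tau^*=0$. The \emph{approximation ratio} of a creditor-positive trade is $(A^*-a_v)/(a'_v-a_v)$. An upper bound of at least $1$ on this ratio also bounds $A^*/a'_v$.

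The following variant of \cite[Example~1]{HVW} shows how the two objectives differ.

\begin{example}\label{ex:jump}
Bank $u$ has external assets $1$ and owes $2$ to $v$. Bank $v$ owes $2$ to $w$ and $M$ to $y$, and $y$ owes $M$ to $v$. The only other external assets are $a^x_w=2$. Selling the edge $(u,v)$ for a return $\rho\in(1,2]$ has net transfer $\rho-1$. If $v$ pays proportionally, the improvement is $(\rho-1)(M+2)/2$, which is linear in the net transfer. If $v$ ranks $w$ before $y$, the improvement is $\rho-1$ for $\rho<2$, and it jumps to $M+1$ at $\rho=2$. \hfill$\blacksquare$
\end{example}

\myparagraph{Properties of Claims Trades}
The first lemma is essentially contained in \cite[Section~2]{HVW}. The proof in the appendix also covers trades that are not exact.

\begin{lemma}\label{lem:pareto}
Every creditor-positive trade satisfies $\veca'\ge\veca$ and $a'_w=a_w$, and it changes the equity of no bank.
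\end{lemma}

Let $U=V\setminus\{v,w\}$. For a \emph{level} $A\ge a_v$, let $\vecx(A)$ be the greatest vector with $x_v=A$, $x_w=a_w$, and $x_u=\Gamma_u(\vecx)$ for all $u\in U$. Let $p_e(A)=f_e(x_{\deb(e)}(A))$. This is the clearing state of the \emph{split network} of~\cite{HVW}, in which the outgoing edges of $v$ and $w$ are moved to two new sources with external assets $A$ and $a_w$. It can be computed with one oracle call. Define
\begin{align*}
 g(A)&=A-\Gamma_v(\vecx(A)), & \lambda(A)&=\sum_{u\in V}\bigl((x_u(A)-L_u)^+-(a_u-L_u)^+\bigr),\\
 h(A)&=\Gamma_w(\vecx(A))-a_w, & \rho_C(A)&=g(A)+p_C(A).
\end{align*}
Here $g(A)$ is the amount that $v$ lacks to sustain level $A$, and $h(A)$ is the additional income of $w$. The term $\lambda(A)$ is the money that gets absorbed as equity.

\begin{lemma}\label{lem:levels}
The following statements hold for every $C\subseteq E^-(v)\setminus E^+(w)$.
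\begin{enumerate}
\item[(a)] $\vecx(A)$ is non-decreasing, $\vecx(a_v)=\veca$, $g(a_v)=0$, and $g(A)>0$ for $A>a_v$.
\item[(b)] $g=h+\lambda$. The functions $g,h,\lambda,\rho_C$ are non-decreasing and continuous. The zeros of $\lambda$ form an interval $[a_v,\bar A]$ with $\bar A\le\max\{a_v,L_v\}$.
\item[(c)] If $A\in(a_v,\bar A]$ and $\rho_C(A)\le a^x_w$, then $(C,\rho_C(A))$ is creditor-positive with $a'_v\ge A$.
\item[(d)] If $(C,\rho)$ is creditor-positive and $A=a'_v$, then $\veca'=\vecx(A)$, $A\le\bar A$ and $\rho=\rho_C(A)$. The net transfer is $g(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Monotonicity and $\vecx(A)\ge\veca$ follow from \eqref{eq:tarski} in the split network. In particular, $h(A)\ge0$. If $g(A)\le0$, then $\vecx(A)\le\Gamma(\vecx(A))$ and hence $\vecx(A)\le\veca$. This is impossible for $A>a_v$. For $A=a_v$ we have $g(a_v)\le a_v-\Gamma_v(\veca)=0$, so $\vecx(a_v)=\veca$ and $g(a_v)=0$.

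(b) Applying \eqref{eq:equity} to $\vecx(A)$ and to $\veca$ gives $\lambda=g-h$. Consequently,
\[
  A=a^x_v+\sum_{e\in E^-(v)}p_e(A)+h(A)+\lambda(A).
\]
Each term on the right is non-decreasing in $A$, so each is $1$-Lipschitz. Finally, $\lambda(a_v)=0$, and for $A>\max\{a_v,L_v\}$ the summand of $v$ in $\lambda(A)$ is positive.

(c) With return $\rho_C(A)$ we have $\Gamma'_v(\vecx(A))=\Gamma_v(\vecx(A))+g(A)=A$ and $\Gamma'_w(\vecx(A))=a_w+h(A)-g(A)=a_w$. Hence $\vecx(A)$ is a fixed point of $\Gamma'$, and $\veca'\ge\vecx(A)$.

(d) Lemma~\ref{lem:pareto} gives $a'_w=a_w$, so $\veca'\le\vecx(A)$ by the definition of $\vecx(A)$. Then $v$ and $w$ receive at least as much at $\vecx(A)$ as at $\veca'$. Thus $\vecx(A)\le\Gamma'(\vecx(A))$, and $\vecx(A)=\veca'$ by \eqref{eq:tarski}. No equity changes, so $\lambda(A)=0$. The equation $A=\Gamma'_v(\vecx(A))$ says that $\rho=g(A)+p_C(A)$.
\end{proof}

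Let $R_C=\min\{a^x_w,\ell_C\}$ be the largest return in an exact trade of $C$. Call $C$ \emph{affordable} if $\rho_C(a_v)\le R_C$. For such a set let
\[
  A_C=\max\{A\in[a_v,\bar A] \mid \rho_C(A)\le R_C\}.
\]
If $A_C>a_v$, then by Lemma~\ref{lem:levels} the trade $(C,\rho_C(A_C))$ is exact and creditor-positive with $a'_v=A_C$. The lemma also shows that
\begin{equation}\label{eq:opt}
  A^*=\max_{C\text{ affordable}}A_C\qquad\text{and}\qquad\tau^*=g(A^*).
\end{equation}
The next lemma uses the return network of \cite[Section~3]{HVW}.

\begin{lemma}\label{lem:return}
Given an efficient clearing oracle, $A_C$ can be computed in polynomial time for every affordable $C$. In particular, there is a polynomial $P$ such that $A^*$ is rational with denominator at most $Q=2^{P(|\calF|)}$, where $|\calF|$ is the input size.
\end{lemma}

\section{Trades with Monotone Payments}\label{sec:monotone}

We first strengthen the bicriteria FPTAS for general payment functions.

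\begin{theorem}\label{thm:general}
Consider a financial network with an efficient clearing oracle, a creditor $v$, a buyer $w$, and $\varepsilon\in(0,1]$. In time polynomial in $|\calF|$ and $1/\varepsilon$, we can decide whether an exact creditor-positive trade exists. If so, we can compute a set $C$ and returns $\hat\rho$ and $\rho$ such that
\begin{enumerate}
\item[(a)] $(C,\hat\rho)$ is an $\varepsilon$-approximate creditor-positive trade with $a'_v\ge A^*$, and
\item[(b)] $(C,\rho)$ is an exact creditor-positive trade with net transfer at least $\tau^*/(1+\varepsilon)$.
\end{enumerate}
\end{theorem}

As in~\cite{HVW}, we test one level $A\ge a_v$ at a time. We reject $A$ if $\lambda(A)>0$ or $g(A)>a^x_w$. Otherwise, we form a \knapsack\ instance with capacity $a^x_w-g(A)$, in which each edge $e\in E^-(v)\setminus E^+(w)$ has weight $p_e(A)$ and value $\ell_e-p_e(A)$. The FPTAS of~\cite{IK} returns a set $C$ that respects the capacity and has at least $1/(1+\varepsilon)$ times the optimal value. We \emph{accept} $A$ if this value is at least $g(A)/(1+\varepsilon)$, and we reject it otherwise. Thus an accepted level comes with a set $C$ such that
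\begin{equation}\label{eq:accept}
  A\le\bar A,\qquad g(A)+p_C(A)\le a^x_w,\qquad \frac{g(A)}{1+\varepsilon}+p_C(A)\le\ell_C .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Every level $A\in[a_v,A^*]$ is accepted. Indeed, $\lambda(A)=0$, and a set $C^*$ that attains the maximum in \eqref{eq:opt} satisfies $\rho_{C^*}(A)\le\rho_{C^*}(A^*)\le R_{C^*}$. Hence $C^*$ respects the capacity and has value at least $g(A)$.

Start with the accepted level $A^-=a_v$ and the rejected level $A^+=\max\{a_v,L_v\}+1$. Bisect until $A^+-A^-<1/Q^2$, always keeping $A^-$ accepted and $A^+$ rejected. Then $A^*<A^+$. The interval $(A^-,A^+)$ contains at most one rational with denominator at most $Q$. If there is one, it is the closest such rational to the midpoint, and continued fractions find it in polynomial time \cite[Section~5.1]{GLS}. Let $\hat A$ be this rational if it exists and is accepted, and let $\hat A=A^-$ otherwise. If $A^*>A^-$, then by Lemma~\ref{lem:return} the rational is $A^*$, which is accepted. In all cases, $\hat A$ is accepted and $\hat A\ge A^*$.

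If $\hat A=a_v$, there is no exact creditor-positive trade. Otherwise, let $C$ be the set found for $\hat A$, and let $\hat\rho=\rho_C(\hat A)$. By \eqref{eq:accept} we have $\hat\rho\le a^x_w$ and $\hat\rho\le(1+\varepsilon)\ell_C$. Now Lemma~\ref{lem:levels}(c) proves~(a).

Since $g$ is continuous and $g(a_v)=0<g(\hat A)$, there is $A\in(a_v,\hat A]$ with $g(A)=g(\hat A)/(1+\varepsilon)$. Monotonicity and \eqref{eq:accept} give
\[
  \rho_C(A)\le\frac{g(\hat A)}{1+\varepsilon}+p_C(\hat A)\le R_C .
\]
Hence $C$ is affordable and $A_C\ge A>a_v$. We compute $A_C$ by Lemma~\ref{lem:return} and set $\rho=\rho_C(A_C)$. This trade is exact and creditor-positive. Its net transfer is $g(A_C)\ge g(\hat A)/(1+\varepsilon)\ge\tau^*/(1+\varepsilon)$, which proves~(b).
\end{proof}

\section{Trades with Proportional Payments}\label{sec:prop}

By Example~\ref{ex:jump}, a small loss in the net transfer can cause a large loss in assets. With proportional payments this does not happen.

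\begin{theorem}\label{thm:prop}
Consider a financial network with proportional payments that admits an exact creditor-positive trade. For every $\varepsilon\in(0,1]$, an exact creditor-positive trade with approximation ratio at most $1+\varepsilon$ can be computed in time polynomial in $|\calF|$ and $1/\varepsilon$. Moreover, its assets $\veca'$ satisfy
\[
   a'_u-a_u\ \ge\ \frac{a''_u-a_u}{1+\varepsilon}\qquad\text{for all }u\in V,
\]
where $\veca''$ are the assets after any other exact creditor-positive trade.
\end{theorem}

We prove a quantitative version for general payments. A \emph{slope} of $f_e$, for $e\in E^+(u)$, is a number $(f_e(b')-f_e(b))/(b'-b)$ with $0\le b<b'\le L_u$. The \emph{distortion} $\kappa_u\in[1,\infty]$ is the smallest number such that, for every $e\in E^+(u)$, any two slopes of $f_e$ are within a factor $\kappa_u$ of each other. We have $\kappa_u=1$ exactly if $\vecf_u$ is proportional. If $\kappa_u$ is finite, then all slopes are positive, because one of them is $\ell_e/L_u$. Let $K=\prod_{u\ne w}\kappa_u$.

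\begin{theorem}\label{thm:distortion}
The exact trade computed in Theorem~\ref{thm:general} has approximation ratio at most $1+\varepsilon K^2$.
\end{theorem}

The main step is to interpret the growth rate of $g$ as a hitting probability.

\begin{lemma}\label{lem:walk}
Let $K<\infty$. The quotients $(g(A_2)-g(A_1))/(A_2-A_1)$ with $a_v\le A_1<A_2\le\bar A$ are within a factor $K^2$ of each other. If $K=1$, there are constants $\nu_u\ge0$ such that $x_u(A)-a_u=\nu_u(A-a_v)$ for all $u\in V$ and $A\in[a_v,\bar A]$.
\end{lemma}

\begin{proof}
Let $W$ be the set of banks in $U$ that can be reached from $v$ without visiting $w$. No edge leads from $W\cup\{v\}$ to $U\setminus W$. The equations for $U\setminus W$ therefore form a subsystem that does not involve $A$, and $x_u(A)=a_u$ for all $u\notin W\cup\{v\}$.

Fix $A_1<A_2$ in $[a_v,\bar A]$. Let $d_u=x_u(A_2)-x_u(A_1)$ and $d_e=p_e(A_2)-p_e(A_1)$. Since $\lambda(A_2)=0$, every bank has the same equity at both levels. Hence
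\begin{equation}\label{eq:flow}
  d_u=\sum_{e\in E^+(u)}d_e\quad\text{for }u\in W\cup\{v\},\qquad
  d_u=\sum_{e\in E^-(u)}d_e\quad\text{for }u\in W .
\end{equation}
For the same reason, $d_u>0$ implies $x_u(A_2)\le L_u$. In this case $\pi_e=d_e/d_u$ is a slope of $f_e$ for every $e\in E^+(u)$, and so it is positive. Starting from $d_v>0$, we obtain $d_u>0$ for all $u\in W$.

Consider the random walk that starts in $v$, leaves its current bank along edge $e$ with probability $\pi_e$, and stops when it enters $v$ or $w$. It stops with probability $1$. Otherwise, the banks in $W$ that can reach neither $v$ nor $w$ would form a non-empty set that no edge leaves. Some edge with $d_e>0$ enters this set, which contradicts \eqref{eq:flow}. The system $d_u=\sum_{e\in E^-(u)}\pi_e d_{\deb(e)}$ for $u\in W$, with the sum restricted to debtors in $W\cup\{v\}$, thus has a unique solution for given $d_v$. In this solution, $d_u/d_v$ is the expected number of visits to $u$. As $g=h$ on $[a_v,\bar A]$,
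\[
  \frac{g(A_2)-g(A_1)}{A_2-A_1}=\frac1{d_v}\sum_{e\in E^-(w)}d_e=\gamma,
\]
where $\gamma$ is the probability that the walk stops in $w$.

A second pair of levels gives probabilities $\pi'$ on the same edges. We replace $\pi$ by $\pi'$ one bank at a time. At $v$ this changes $\gamma$ by a factor of at most $\kappa_v$, since $\gamma$ is a non-negative linear combination of the probabilities at $v$. For $u\in W$, decomposing the walk at its visits to $u$ gives
\[
  \gamma=\gamma_0+\gamma_1\cdot\frac{\sum_{e\in E^+(u)}\pi_e\gamma_e}{\sum_{e\in E^+(u)}\pi_e\zeta_e}.
\]
Here $\gamma_0$ is the probability of stopping in $w$ without visiting $u$, and $\gamma_1$ is the probability of visiting $u$. For a walk that has just used $e$, the number $\zeta_e$ is the probability of stopping before the next visit to $u$, and $\gamma_e$ is the probability of doing so in $w$. None of these four quantities depends on the probabilities at $u$. The replacement at $u$ thus changes $\gamma$ by a factor of at most $\kappa_u^2$. This proves the first claim.

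If $K=1$, then $\pi_e=\ell_e/L_{\deb(e)}$ for every pair of levels. Hence $\nu_u=d_u/d_v$ does not depend on the pair.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:prop} and~\ref{thm:distortion}]
Let $A\in(a_v,A^*]$ be the assets of $v$ after the exact trade of Theorem~\ref{thm:general}. Then $g(A^*)-g(A)\le\varepsilon g(A)$. If $A<A^*$, Lemma~\ref{lem:walk} gives
\[
  \frac{g(A)}{A-a_v}\le K^2\,\frac{g(A^*)-g(A)}{A^*-A}\le\frac{\varepsilon K^2g(A)}{A^*-A}.
\]
Since $g(A)>0$, we obtain $A^*-a_v\le(1+\varepsilon K^2)(A-a_v)$. This proves Theorem~\ref{thm:distortion}.

For proportional payments, $K=1$ and an efficient clearing oracle exists. By Lemma~\ref{lem:levels} we have $\veca'=\vecx(A)$ and $\veca''\le\vecx(A^*)$. Hence
$a''_u-a_u\le\nu_u(A^*-a_v)\le(1+\varepsilon)\nu_u(A-a_v)=(1+\varepsilon)(a'_u-a_u)$.
\end{proof}

Computing an optimal trade is \classNP-hard for proportional payments \cite[Section~4.2]{HVW}, so the loss of $\varepsilon$ cannot be avoided.

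\section{Trades with Non-Proportional Payments}\label{sec:hard}

In this section we fix one liability vector and one non-proportional payment function $\vecf$ for it. Our only assumption is that $\vecf$ is \emph{efficiently computable}: on rational arguments its values are rational and can be computed in polynomial time. An \emph{$\vecf$-network} is a network in which every bank has at most one outgoing edge or uses a scaled copy of $\vecf$. Note that a bank with one outgoing edge has only one possible payment function.

\begin{theorem}\label{thm:hard}
For every efficiently computable non-proportional payment function $\vecf$ there is a constant $c>0$ with the following property. Unless $\classP=\classNP$, no polynomial-time algorithm finds, in every $\vecf$-network with $A^*>a_v$, an exact creditor-positive trade with approximation ratio at most $2^{cn}$. This remains true if the algorithm may return a $2^{-n}$-approximate trade.
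\end{theorem}

A \emph{payment rule} assigns a payment function to every liability vector. It is \emph{scale-invariant} if scaling the vector results in the corresponding scaled copy of the function. Examples are the proportional rule, edge ranking, constrained equal awards, constrained equal losses, and the Talmud rule~\cite{Thomson}. If a scale-invariant rule uses $\vecf$ for some liability vector, then all banks in an $\vecf$-network follow the rule. Theorems~\ref{thm:prop} and~\ref{thm:hard} therefore yield a dichotomy.

\begin{corollary}\label{cor:dichotomy}
Suppose all banks follow a fixed scale-invariant rule whose payment functions are monotone and efficiently computable. If the rule is proportional, then maximizing the improvement over exact creditor-positive trades admits an FPTAS. Otherwise, this problem is \classNP-hard to approximate within $2^{cn}$, for some $c>0$.
\end{corollary}

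The form of the bound in Theorem~\ref{thm:hard} is optimal. Suppose $\vecf$ is piecewise linear with rational breakpoints and positive slopes. Then it has finite distortion $\kappa$, and every $\vecf$-network has $K\le\kappa^n$. Theorem~\ref{thm:distortion} with $\varepsilon=1$ gives the ratio $1+\kappa^{2n}$ in polynomial time.

\subsection{Amplifying a Non-Linearity}

Our goal is to imitate the edge-ranking bank of Example~\ref{ex:jump} with copies of $\vecf$. Let $L$ be the total liabilities of $\vecf$. There is an edge $e$ for which $f_e$ is not linear on $[0,L]$. Let $\varphi(x)=f_e(Lx)/L$ on $[0,1]$, and let $q(x)=\varphi(x)/x$ on $(0,1]$. The function $q$ is continuous and not constant, so there are rationals $0<x_1<x_2<1$ with $q(x_1)\neq q(x_2)$. If we define $\varphi$ by the total payment on all edges other than $e$, then $q$ becomes $1-q$. We choose between the two options so that
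\[
   q(x_1)>q(x_2),
\]
and we call the edges counted in $\varphi$ the \emph{forward} edges. In both cases $\varphi$ is non-decreasing and $1$-Lipschitz with $\varphi(0)=0$.

A \emph{chain} is a sequence of $k$ banks without external assets that use scaled copies of $\vecf$, with total liabilities $L_1,\dots,L_k$. The forward edges of each bank lead to the next one. If the first bank receives $H_0(y)=y$, then bank $j$ forwards
\[
   H_j(y)=L_j\,\varphi\bigl(H_{j-1}(y)/L_j\bigr),
\]
provided that $H_{j-1}(y)\le L_j$. The chain \emph{carries} $y$ if this inequality holds for all $j$. In that case it carries all smaller amounts, and no bank of the chain retains any money. We write $H=H_k$. This function is non-decreasing and $1$-Lipschitz.

The next lemma constructs a chain for which $H$ rises on a short interval and is then almost constant on a long one.

\begin{lemma}\label{lem:amplify}
There is a constant $c_1$, depending only on $\vecf$, such that the following holds. Given an integer $M\ge1$, we can compute in time polynomial in $M$ a chain of $k\in[M,c_1M]$ banks with rational liabilities, as well as rationals $0\le y_0<y_1<y_2$ and $0\le z_0<z_1<z_2$, such that the chain carries $y_2$ and
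\begin{gather*}
  H(y_0)\le z_0,\qquad H(y_1)\ge z_1,\qquad H(y_2)\le z_2,\\
  y_1-y_0\le2^{-M}(y_2-y_1),\qquad z_2-z_1\le2^{-M}(z_1-z_0).
\end{gather*}
\end{lemma}

\begin{proof}
We follow three amounts through the chain and choose the scale of each bank adaptively. For non-decreasing triples $\vecs=(s_0,s_1,s_2)$ and $\vecs'$ of non-negative rationals, a \emph{move} $\vecs\to\vecs'$ is a pair $(t,t')$ of positive rationals with
\[
  ts_2\le1,\qquad\varphi(ts_0)\le t's'_0,\qquad\varphi(ts_1)\ge t's'_1,\qquad\varphi(ts_2)\le t's'_2 .
\]
Multiplying either triple by a positive rational only rescales $t$ or $t'$.

A sequence of moves $\vecs^0\to\dots\to\vecs^k$ with pairs $(t_j,t'_j)$ defines a chain as follows. Set $\sigma_0=1$, $L_j=\sigma_{j-1}/t_j$ and $\sigma_j=L_jt'_j$, and let $(y_0,y_1,y_2)=\vecs^0$. Induction on $j$ and monotonicity of $\varphi$ show that $H_{j-1}(y_2)\le\sigma_{j-1}s^{j-1}_2\le L_j$ and
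\begin{equation}\label{eq:chain}
  H_j(y_0)\le\sigma_js^j_0,\qquad H_j(y_1)\ge\sigma_js^j_1,\qquad H_j(y_2)\le\sigma_js^j_2 .
\end{equation}
It remains to find suitable moves. All constants below depend only on $\vecf$ and are built into the algorithm.

Fix $\bar q$ with $q(x_2)<\bar q<q(x_1)$. Let $\beta\in(x_1,x_2)$ be the smallest point above $x_1$ with $q(\beta)=\bar q$. Let $\alpha$ be the largest point in $(0,x_1)$ with $q(\alpha)=\bar q$, and let $\alpha=0$ if there is none. Then $q>\bar q>0$ on $(\alpha,\beta)$. We set
\[
  \vecs(d)=(1,1+d,D)\quad\text{if }\alpha>0,\qquad\qquad \vecs(d)=(0,d,1)\quad\text{if }\alpha=0 .
\]
We will find rational constants $D>1$, $r\in[0,1)$ and $\eta,d_0\in(0,1)$ for which the following moves exist.
\begin{enumerate}
\item[(1)] $\vecs(d)\to\vecs((1+\eta)d)$, for every rational $d\in(0,d_0]$.
\item[(2)] A fixed finite sequence of moves from $\vecs(d_0)$ to $(r,1,1+d_0)$.
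\item[(3)] $(r,1,1+d)\to(r,1,1+(1-\eta)d)$, for every rational $d\in(0,d_0]$.
\end{enumerate}
Moves (1) and (3) will be computable in time polynomial in the encoding length of $d$. Their proofs work for every sufficiently small $\eta$ and, given $\eta$, every sufficiently small $d_0$. In particular, we take $d_0$ so small that $\vecs(2d_0)$ is strictly increasing.

We use the following search. Suppose an interval on which $\varphi$ has average slope $\psi$ is divided into $J$ cells of equal width. By repeatedly keeping the half of the cells with the larger average slope, we find a cell with average slope at least $\psi$ using $O(1+\log J)$ evaluations of $\varphi$. In the same way we can find a cell with average slope at most $\psi$.

\myparagraph{Move (1) for $\alpha=0$}
Let $t=x_2$, and fix a rational $t'$ with $\varphi(x_2)<t'<\bar qx_2$. Take $\eta$ and $d_0$ with $(1+\eta)t'\le\bar qx_2$ and $x_2d_0<\beta$. Then $\varphi(td)\ge\bar qx_2d\ge t'(1+\eta)d$. The other conditions are immediate.

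\myparagraph{Move (1) for $\alpha>0$}
The function $q$ is Lipschitz on $[\alpha,\beta]$, so it is differentiable almost everywhere and is the integral of its derivative. As $q(\alpha)<q(x_1)$, there is $\xi\in(\alpha,\beta)$ with $q'(\xi)>0$, i.e., $\xi\varphi'(\xi)>\varphi(\xi)$. As $q(\beta)<q(\xi)$, there is a rational $D\in(1,\beta/\xi)$ with $q(D\xi)<q(\xi)$.

Choose rationals $t_-<\xi<t_+$ in $(\alpha,\beta)$, and let $\psi$ be the average slope of $\varphi$ on $[t_-,t_+]$. It tends to $\varphi'(\xi)$ as the interval shrinks. For a small enough interval, and then for small enough $\eta$, we thus have
\[
  Dt_+\le1,\qquad\varphi(Dt)\le D\varphi(t)\ \text{ for all }t\in[t_-,t_+],\qquad t_-\psi\ge(1+\eta)^2\varphi(t_+).
\]
Divide $[t_-,t_+]$ into $\lceil(t_+-t_-)/(t_-d)\rceil$ cells of equal width $\omega$. For small $d_0$ we have $t_-d/(1+\eta)\le\omega\le t_-d$. Find a cell $[t,t+\omega]$ with average slope at least $\psi$. Then
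\[
  \varphi(t(1+d))\ge\varphi(t+\omega)\ge\varphi(t)+\psi\omega\ge\varphi(t)\bigl(1+(1+\eta)d\bigr).
\]
Hence $(t,\varphi(t))$ is the desired move.

\myparagraph{Move (3)}
We choose new constants $\xi$, $t_-$, $t_+$ and $\psi$. Since $q$ is Lipschitz on $[x_1,\beta]$ and $q(x_1)>q(\beta)$, there is $\xi\in(x_1,\beta)$ with $\xi\varphi'(\xi)<\varphi(\xi)$. If $\alpha=0$, let $r=0$. Otherwise $q(\alpha)<q(\xi)$, and we take a rational $r$ close to $\alpha/\xi$ such that $\alpha/\beta<r<1$ and $q(r\xi)<q(\xi)$. As before, for rationals $t_-<\xi<t_+$ in $(\alpha,\beta)$ close to $\xi$, with average slope $\psi$ on $[t_-,t_+]$, and for small $\eta$,
\[
  \varphi(rt)\le r\varphi(t)\ \text{ for all }t\in[t_-,t_+],\qquad(1+\eta)t_+\psi\le(1-\eta)\varphi(t_-).
\]
Divide $[t_-,t_+]$ into $\lfloor(t_+-t_-)/(t_+d)\rfloor$ cells of equal width $\omega$. For small $d_0$ we have $t_+d\le\omega\le(1+\eta)t_+d$. Find a cell $[t,t+\omega]$ with average slope at most $\psi$. Then $t(1+d)\le t+\omega\le1$ and
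\[
  \varphi(t(1+d))\le\varphi(t+\omega)\le\varphi(t)+\psi\omega\le\varphi(t)\bigl(1+(1-\eta)d\bigr).
\]
Again, $(t,\varphi(t))$ is the desired move.

\myparagraph{Sequence (2)}
Now $D$, $r$, $\eta$ and $d_0$ are fixed. The map $\Phi=\varphi/\bar q$ is continuous and non-decreasing. It fixes $\alpha$ and $\beta$, and $\Phi(x)>x$ on $(\alpha,\beta)$. Its iterates therefore increase to $\beta$ from every starting point in $(\alpha,\beta]$.

Let $t=\alpha$ if $\alpha>0$, and let $t=\beta$ otherwise. The first entry of $t\cdot\vecs(d_0)$ is $\alpha$. The other two lie in $(\alpha,\beta]$, where for $\alpha>0$ we use $D<\beta/\alpha$. If we apply $\Phi$ repeatedly to each entry, the triple converges to $(\alpha,\beta,\beta)$. After a fixed number of steps we reach a triple $(s_0,s_1,s_2)$ with $s_2<(1+d_0)s_1$ and, if $\alpha>0$, with $s_0<rs_1$. All entries along the way are at most $\beta<1$.

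Replace $t$ and $\bar q$ by nearby positive rationals $\tilde t$ and $\tilde q$. By continuity, all entries stay below $1$ and the strict inequalities persist. If $\alpha=0$, the first entry stays $0$. All triples are now rational, and each step is a move with pair $(1,\tilde q)$. In the last move we may replace the target by $s_1\cdot(r,1,1+d_0)$, since this only weakens the conditions. Rescaling the first and the last triple gives~(2).

\myparagraph{Combining the Moves}
Let $N=c_2M$ for a large integer constant $c_2$, and let $d=d_0(1+\eta)^{-N}$. Start from $(y_0,y_1,y_2)=\vecs(d)$. Apply $N$ moves of type (1), then sequence (2), and then $N$ moves of type (3). By \eqref{eq:chain}, the bounds on $H$ hold with
\[
  (z_0,z_1,z_2)=\sigma_k\cdot\bigl(r,\,1,\,1+d_0(1-\eta)^N\bigr).
\]
We have $y_1-y_0=d_0(1+\eta)^{-N}$, while $y_2-y_1$ is bounded below by a positive constant. Moreover, $(z_2-z_1)/(z_1-z_0)=d_0(1-\eta)^N/(1-r)$. For large enough $c_2$ both remaining inequalities follow. Each of the $k=2N+O(1)$ pairs $(t_j,t'_j)$ is a constant or is computed from a number with $O(M)$ bits. Hence all $L_j$ and $\sigma_j$ are computed in time polynomial in $M$.
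\end{proof}

\subsection{The Reduction}

We connect the chain to claims that encode \subsetSum, in a way similar to the hardness proof of~\cite{HVW}. Only a solution of the \subsetSum\ instance permits a net transfer large enough to reach the flat part of $H$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
An instance of \subsetSum\ consists of positive integers $b_1,\dots,b_m$ with sum $S$ and an integer target $T\in[1,S]$. Let $M=\max\{m,\lceil\log_2(6S)\rceil+1\}\ge4$, and apply Lemma~\ref{lem:amplify}. Define
\[
  \Delta=z_1-z_0,\qquad I=z_0+\frac\Delta2,\qquad G=z_2-I,\qquad\theta=\frac{\Delta}{2S},\qquad\mu=\frac GT .
\]
Since $G\ge\Delta/2$, we have $\mu\ge\theta$. The network consists of the chain and the following banks.
\begin{itemize}
\item For $i=1,\dots,m$, bank $u_i$ has external assets $\theta b_i$ and one edge $e_i$ to $v$ with liability $(\theta+\mu)b_i$.
\item The creditor $v$ has external assets $z_0$ and one edge with liability $y_2$ to the first bank of the chain.
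\item A collector bank without external assets is the creditor of all non-forward edges of the chain. It has one edge $e_0$ to $v$ with liability $y_2$.
\item The buyer $w$ is the creditor of the forward edges of the last bank of the chain. It has external assets $B=(\theta+\mu)T=\theta T+G$ and no outgoing edges.
\end{itemize}
Multiplying all amounts by a common denominator turns this into an $\vecf$-network with integer data of polynomial size. This scales all assets and returns by the same factor, so we argue with the unscaled amounts. The number of banks is $n=m+k+3\in[M,(c_1+2)M]$. Since $H$ is $1$-Lipschitz, $\Delta\le H(y_1)-H(y_0)\le y_1-y_0$. Therefore
\begin{equation}\label{eq:budget}
  B\le\Delta/2+G=z_2-z_0\le2\Delta\le2(y_1-y_0).
\end{equation}

All cycles pass through $v$, so the assets $A$ of $v$ determine all payments. Edge $e_i$ always carries $\theta b_i$. For $A\le y_2$, the chain passes $H(A)$ to $w$, and $A-H(A)$ returns to $v$ along $e_0$. The income of $v$, including its external assets, is then $I+A-H(A)$. For $A>y_2$ the income is the same as for $y_2$. Since $H(y_0)<I<H(y_1)$, the income is at least $A$ for $A=y_0$, and it is less than $A$ for all $A\ge y_1$. No bank other than $w$ has positive equity as long as $A\le y_2$. Using \eqref{eq:tarski}, we conclude that
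\[
  y_0\le a_v<y_1,\qquad\bar A=y_2,\qquad g(A)=H(A)-I\quad\text{for }A\in[a_v,y_2].
\]
Also $a_v\ge I$, since $v$ has $z_0+\theta S=I$ even without $e_0$.

Call $C$ a \emph{solution} if $e_0\notin C$ and $b_C:=\sum_{e_i\in C}b_i$ equals $T$. A solution satisfies $\rho_C(y_2)\le G+\theta T=B=\ell_C$. Hence, if a solution exists, Lemma~\ref{lem:levels}(c) gives $A^*=y_2$, and
\begin{equation}\label{eq:yes}
  A^*-a_v>y_2-y_1\ge2^M(y_1-y_0).
\end{equation}

Now let $(C,\rho)$ be a $2^{-M}$-approximate creditor-positive trade in which $C$ is not a solution, and let $A=a'_v$. We claim that $A-a_v\le2(y_1-y_0)$. By Lemma~\ref{lem:levels}(d) we have $A\le y_2$ and $\rho=g(A)+p_C(A)$.

If $e_0\in C$, then $B\ge\rho\ge g(A)+A-H(A)=A-I\ge A-a_v$, and the claim follows from \eqref{eq:budget}. If $e_0\notin C$, then $g(A)=\rho-\theta b_C$, and there are two cases.
\begin{description}
\item[Case 1: $b_C\ge T+1$.] Then $g(A)\le B-\theta(T+1)=G-\theta$.
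\item[Case 2: $b_C\le T-1$.] Then $\ell_C\le B\le2\Delta$, so $g(A)\le\mu b_C+2^{-M}\ell_C\le G-\theta+2\cdot2^{-M}\Delta$.
\end{description}
As $2^M>6S$, we have $\theta>3\cdot2^{-M}\Delta$. In both cases,
\[
  g(A)<G-2^{-M}\Delta\le z_1-I\le g(y_1).
\]
Thus $A<y_1$ and $A-a_v<y_1-y_0$, which proves the claim.

Finally, let $c=1/(2c_1+4)$, so that $cn\le M/2\le M-2$. Suppose a solution exists. By \eqref{eq:yes}, a trade with approximation ratio at most $2^{cn}$ has an improvement of at least $4(y_1-y_0)$. If this trade is exact or $2^{-n}$-approximate, then it is $2^{-M}$-approximate, and by the claim its edge set is a solution. We can therefore decide \subsetSum\ by running the algorithm and checking whether it returns a solution.
\end{proof}

\appendix
\section{Missing Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:pareto}]
Let $\vecy$ be the coordinate-wise maximum of $\veca$ and $\veca'$. For $u\notin\{v,w\}$ we have $\Gamma'_u=\Gamma_u$, so $\Gamma'_u(\vecy)\ge\max\{\Gamma_u(\veca),\Gamma'_u(\veca')\}=y_u$. For $u\in\{v,w\}$ we have $y_u=a'_u\le\Gamma'_u(\vecy)$. By \eqref{eq:tarski}, $\vecy\le\veca'$, i.e., $\veca\le\veca'$. The trade preserves the sum of external assets, so by \eqref{eq:equity} it preserves the sum of equities. No equity decreases, and hence none changes.

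Let $\tau$ be the net transfer. Then $\Gamma_v(\veca')=a'_v-\tau$ and $\Gamma_w(\veca')=a'_w+\tau$. Let $z=w$ if $\tau\ge0$, and let $z=v$ otherwise. In both cases $\Gamma_u(\veca')\le a'_u$ for all $u\ne z$. Consider the monotone map that sets coordinate $z$ to $a'_z$ and applies $\Gamma$ in all other coordinates. It maps the box $[\veca,\veca']$ into itself, so it has a fixed point $\vecx$ in this box. The equities at $\vecx$ equal those at $\veca$, and \eqref{eq:equity} gives $\sum_u(x_u-\Gamma_u(\vecx))=0$. All terms with $u\neq z$ vanish, so the term for $z$ vanishes as well. Thus $\vecx$ is a fixed point of $\Gamma$, and $a'_z=x_z\le a_z$. Since $a'_v>a_v$, it follows that $z=w$ and $a'_w=a_w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:return}]
Replace $w$ by two banks. The source $w_{out}$ has external assets $a_w$, the outgoing edges of $w$, and the payment function of $w$. The bank $w_{in}$ has external assets $a^x_w$ and incoming edges $E^-(w)\cup C$. It uses an edge ranking that first pays a liability of $a_w$ to a new sink and then a liability of $R_C$ to $v$. Edges with liability $0$ are omitted. Let $A'$ be the assets of $v$ in this network. We show that $A'=A_C$.

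Suppose $v$ has assets $A\ge a_v$ and each $u\in U$ has assets $x_u(A)$. Then the income of $w_{in}$ is $a_w+h(A)+p_C(A)$, and the income of $v$ is
\[
  Y(A)=A-\rho_C(A)+\min\{R_C,\;h(A)+p_C(A)\}.
\]
Since $\rho_C=h+\lambda+p_C$, we have $Y(A)\ge A$ if and only if $\lambda(A)=0$ and $\rho_C(A)\le R_C$, that is, if and only if $A\le A_C$. Taking $A=A_C$ and applying \eqref{eq:tarski} gives $A'\ge A_C$. Conversely, in the new network the assets of the banks in $U$ satisfy the equations that define $\vecx(A')$, so they are at most $\vecx(A')$. Hence $A'\le Y(A')$, and $A'\le A_C$.

The size of the new network is bounded by a polynomial in $|\calF|$ that does not depend on $C$. The same is true for the running time of the oracle, and therefore for the encoding length of $A_C$. The claim about $A^*$ follows from \eqref{eq:opt}.
\end{proof}

\end{document}
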